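# Optimal pseudopotentials for the repulsive contact interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a pseudopotential with cutoff radius $R$ and no bound state can reproduce the s-wave phase shift of the repulsive contact interaction for wavevectors $0\le k\le K$. Up to constant factors the smallest error is $e^{-2\Phi R}$, where $\Phi>1/a$ is given by elliptic integrals. This error is attained by smooth local potentials whose height stays bounded as $R$ grows, and no local or non-local interaction does better. At $k_{\rm F}a=1/2$ a closed-form construction has an error below $10^{-5}$, one hundredth of the bound reported for ultratransferable pseudopotentials.

---

Short-ranged repulsion between fermions is usually modeled by the upper branch of the contact interaction, with scattering length $a>0$. This interaction is singular and binds a molecule, so ground-state methods such as diffusion Monte Carlo cannot use it directly. Its replacement should have the contact phase shift, no bound state, and a smooth profile inside a cutoff radius $R$.

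Earlier work takes three approaches. The first is to fit. Bugnion, Needs, and Conduit [1] optimized a polynomial potential and reported a phase shift error below $10^{-3}$ at $k_{\rm F}a=1/2$. The method was developed further in Refs. [2,3], but it gives no convergence rate and does not say how much accuracy remains available. The second approach is exact inversion. The potential $1/[a^2\sinh^2(r/a)]$, of Bargmann and supersymmetric type [4,5], has the contact phase shift and no bound state. However, it diverges at the origin, and cutting off its tail leaves an error of order $e^{-2R/a}$. Other inversions likewise have no spatial cutoff [6], or are non-local as well [7]. The third approach uses causality to constrain finite-range interactions [8,9]. It bounds the energy derivative of the phase shift and the effective range, but not the error over a window of wavevectors.

We solve the design problem up to constant factors. We first construct smooth potentials that converge exponentially faster than the truncated exact potential. We then prove that their accuracy is optimal, and finally give closed-form examples for a Fermi gas.

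## Derivation of the pseudopotential

We use units $\hbar=m=a=1$. The radial function obeys $-\varphi''+2V\varphi=k^2\varphi$ and is proportional to $\sin(kr+\delta)$ for $r>R$. The contact phase shift is $\delta_c=-\arctan k$. Let $\varepsilon_{\max}$ and $\varepsilon_{\rm rms}$ be the maximum and the root mean square of $|\delta-\delta_c|$ on $[0,K]$, and write $W=[-K,K]$. Throughout, $c$ and $C$ denote positive constants that depend only on $K$.

The rate $\Phi$ and an auxiliary wavevector $q>K$ are defined by

$$\Phi=\int_0^1\sqrt{\frac{q^2+y^2}{K^2+y^2}}\,dy=\int_K^q\sqrt{\frac{q^2-x^2}{x^2-K^2}}\,dx. \tag{1}$$

After division by $q$, the first integral decreases with $q$. The second becomes $\int_0^{\pi/2}s\sin^2\theta\,(1-s\sin^2\theta)^{-1/2}d\theta$ with $s=1-K^2/q^2$, which increases from $0$ to $\infty$. The solution is therefore unique, and the first integral shows that $\Phi>1$.

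*Main result*: Fix $K>0$.

**(A)** For every sufficiently large $R$ there is a real local potential $V\in C^\infty[0,\infty)$ that vanishes for $r\ge R$, has no bound state, and satisfies

$$\max|V|\le C,\qquad \varepsilon_{\max}\le Ce^{-2\Phi R}.$$

**(B)** For every $R>0$, every energy-independent interaction with cutoff $R$ and no bound state satisfies

$$\varepsilon_{\rm rms}\ge c\,e^{-2\Phi R}.$$

In (B) the interaction may be an integrable local potential or a bounded real symmetric kernel supported in $r,r'\le R$, with or without a hard core. Since $\varepsilon_{\rm rms}\le\varepsilon_{\max}$, the two statements fix the optimum in both measures. This section proves (A).

*Comparison function*: For $\operatorname{Im}k\ge0$ define

$$w(k)=\int_0^k\sqrt{\frac{q^2-z^2}{K^2-z^2}}\,dz,\qquad G(k)=\operatorname{Im}w(k)-\Phi,$$

with the root positive at $z=0$, and set $G(\bar k)=G(k)$. Maps of this kind are standard in approximation theory [10], and the same integrand governs prolate spheroidal asymptotics [11].

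On the real axis, $w'$ is positive on $E=W\cup\{|x|\ge q\}$ and imaginary in the two gaps. Hence $G$ is harmonic off $E$, and $\nabla^2G/2\pi$ is the measure $w'(x)dx/\pi$ on $E$. Equation (1) gives

$$G=-\Phi\ \text{ on }W,\qquad G=0\ \text{ for real }|x|\ge q,\qquad G(\pm i)=0. \tag{2}$$

Because $w(k)-k$ is bounded, the maximum principle gives $|\operatorname{Im}k|-\Phi\le G\le|\operatorname{Im}k|$.

*Jost function*: We design the Jost function and then recover the potential. That entire Jost functions correspond to finite-range potentials is known [12], but we also need to control the height. Take

$$N(k)=\beta-ik+\int_0^{2R}\eta(t)e^{ikt}dt, \tag{3}$$

where $\beta$ is real and $\eta$ is real, odd, smooth, and zero for $|t|\ge2R$. We require

$$N(-i)=0,\qquad N(k)\ne0\ \text{ for }\operatorname{Im}k\ge0. \tag{4}$$

Then $J=N/(1-ik)$ is entire, has no zeros in the closed upper half plane, and tends to 1 there. The scattering matrix $S=J(-k)/J(k)=e^{2i\delta}$ has

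$$\delta-\delta_c=-\arg N. \tag{5}$$

We use Marchenko's theorem [13] in the following form. Let $S$ be continuous and unimodular, with $S(-k)=\overline{S(k)}$, $S(0)=S(\infty)=1$, and zero winding. Suppose that $F(t)=\frac1{2\pi}\int(1-S)e^{ikt}dk$ is the sum of an integrable function and a bounded square-integrable one, and that $tF'$ is integrable on $t>0$. Then $S$ is the scattering matrix of a real potential with no bound state, namely

$$V(r)=2F'(2r)-\frac{d}{dr}\langle F_r,(1+H_r)^{-1}F_r\rangle. \tag{6}$$

Here $F_r(s)=F(2r+s)$, and $H_r$ has kernel $F(2r+s+t)$ on $L^2(0,\infty)$.

Our $S$ has zero winding by the argument principle. Integrating Eq. (3) by parts expands $S$ to all orders in powers of $(1-ik)^{-1}$. These powers do not contribute to $F$ at $t>0$, so $F$ is smooth on $[0,\infty)$. Moreover $e^{2ikR}(1-S)$ lies in the Hardy space $H^2$ of the upper half plane, so $F(t)=0$ for $t>2R$. The theorem therefore applies, and $V$ is smooth and vanishes for $r\ge R$.

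*Height*: We claim that $\max|V|\le C$ provided that, on the real axis,

$$|N(x)|\ge c(1+|x|),\qquad |N(x)-\beta+ix|\le\frac{C}{(1+|x|)^2},\qquad|\beta|\le C. \tag{7}$$

Under Eq. (7), subtracting multiples of $(1-ik)^{-1}$ and $(1-ik)^{-2}$ from $1-S$ leaves a remainder bounded by $C(1+|k|)^{-3}$. This bounds $F'$ uniformly, $F$ and $F'$ in $L^2(0,\infty)$, and $dH_r/dr$ in operator norm.

It remains to bound $(1+H_r)^{-1}$. Let $\Pi_+$ be the projector onto $H^2$. In Fourier space $\|H_0\|$ is the norm of $(1-\Pi_+)S$ acting on $H^2$. For $f\in H^2$ we have $f/J^2\in H^2$ and $\langle f/J^2,Sf\rangle=\int|f/J|^2dx$. Thus

$$\|\Pi_+Sf\|\ge\left(\frac{\inf|J|}{\sup|J|}\right)^2\|f\|\ge c\|f\|.$$

It follows that $\|H_r\|^2\le\|H_0\|^2\le1-c^2$, so every term of Eq. (6) is bounded.

*Filters*: Let $P$ be real and even, with $1-P=\int_0^\infty p(t)\cos kt\,dt$ a Schwartz function. For real $\gamma$ and $\operatorname{Im}k>0$ put

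$$N[P]=\gamma-\frac{2k^2}{\pi}\int_0^\infty\frac{P(x)\,dx}{x^2-k^2}=\gamma-p(0)-ik-\int_0^\infty p'(t)e^{ikt}dt. \tag{8}$$

On the real axis $\operatorname{Im}N=-kP$, so by Eq. (5) a high-pass filter $P$ gives a small error. If $P\ge0$ and $\gamma>0$, then $\operatorname{Im}(N/k)<0$ in the open upper half plane, and $N$ has no zeros there. If $p$ vanishes beyond $2R$, then $N$ has the form (3) and

$$N(-i)=N(i)-2P(i). \tag{9}$$

The first condition in Eq. (4) thus requires a filter that is small on $W$ but not at $k=i$.

*A function that is small on the window*: Let $\tau$ be a positive integer multiple of $\pi/w(K)$, and let $d\mu=\tau w'dx/\pi$ on $E$. Cut each of the bands $\pm[0,K]$ and $\pm[q,\infty)$ into consecutive cells $I$ of unit mass. Following a standard discretization [14], we place a zero at the center of mass $\xi_I$ of each cell. The error from one cell,

$$e_I(k)=\ln|k-\xi_I|-\int_I\ln|k-x|\,d\mu(x),$$

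satisfies

$$|e_I(k)|\le\frac{|I|^2}{2\operatorname{dist}(k,I)^2},\qquad e_I(k)\le C.$$

The first bound is Taylor's theorem, whose linear term vanishes. The second needs proof only when $\operatorname{dist}(k,I)<|I|$, in which case $|k-\xi_I|\le2|I|$. The density of $\mu$ on $I$ is at most $C(|I|s)^{-1/2}$, where $s$ is the distance to the nearer end of $I$. The integral is therefore at least $\ln|I|-C$, which proves the bound.

The density $w'$ diverges as an inverse square root at $\pm K$, vanishes as a square root at $\pm q$, and tends to 1 at infinity. Intervals $I\subset I'$ in one band therefore obey $\mu(I)/\mu(I')\ge c(|I|/|I'|)^{3/2}$. Let $I'$ be the smallest interval containing a cell $I$ and the point of its band nearest to $k$. If $j$ whole cells separate that point from $I$, we obtain $|I|/\operatorname{dist}(k,I)\le Cj^{-2/3}$ once $j$ exceeds a constant.

Since $\sum j^{-4/3}$ converges, $\sum_Ie_I(k)\le C$ for all $k$. The cells have bounded length, so also $\sum_I|e_I(i)|\le C$. The Laplacian of $\tau G+\sum_Ie_I$ consists of unit point sources at the $\xi_I$. This function is thus $\ln|T|$ for an even entire function

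$$T(k)=T(0)\prod_{\xi_I>0}\Big(1-\frac{k^2}{\xi_I^2}\Big),\qquad |T(k)|\le Ce^{\tau G(k)},\qquad T(i)\ge c. \tag{10}$$

*Reference function*: We next build a function that meets every requirement except $N(-i)=0$. Let $\chi$ be the square of the Fourier transform of a smooth, even, non-negative bump of unit integral supported in $[-\frac12,\frac12]$. Then $\chi$ has spectrum in $[-1,1]$, $\chi(0)=1$, and $0\le\chi<1$ elsewhere on the real axis.

Put $D=2e^{\Phi}$. Choose a smooth, even, compactly supported $\sigma$ with $0\le\sigma\le1$ that equals 1 precisely for $|k|\le K+D$. On that interval $N_\infty=N[1-\sigma]$ is real, and we fix $\gamma>0$ large enough to make it positive. On the rest of the real axis $\operatorname{Im}N_\infty\neq0$. Hence, for some $c_1>0$,

$$|N_\infty(k)|\ge4c_1(1+|k|)\qquad(\operatorname{Im}k\ge0).$$

To make the range finite, let $\ell=\lfloor R\rfloor-1$ and $\rho=b_\ell\,\chi(k)(\sin k/k)^{2\ell}$, where $b_\ell\le C\sqrt\ell$ normalizes $\rho$ to unit integral. Define $P_0=1-\sigma*\rho$ and $N_0=N[P_0]$, with the same $\gamma$. The spectrum of $P_0$ lies in $[-2R,2R]$.

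As $R\to\infty$, $\rho$ concentrates at the origin and its first three absolute moments tend to zero. The kernel $p$ of $P_0$ and its first three derivatives therefore converge in $L^1$ to those of $1-\sigma$. By Eq. (8), $N_0-N_\infty\to0$ uniformly in the closed upper half plane. Two integrations by parts, using $p'(0)=0$, show that $N_0$ obeys the last two bounds in Eq. (7).

Finally, $P_0(k)=\int[1-\sigma(x)]\rho(k-x)\,dx$. For $k\in W$ or $k=i$, the integrand vanishes unless $|k-x|\ge D$, and $|\sin(k-x)|\le\cosh1<2$. Thus

$$|P_0(k)|\le C\sqrt\ell\,(\cosh 1/D)^{2\ell}\le Ce^{-2\Phi R}, \tag{11}$$

where $\cosh 1/D$ means $(\cosh1)/D$. Equation (9) then gives $|N_0(-i)|\le C$.

*Correction*: We move a zero to $k=-i$ with a small perturbation. Let $L>0$ be a constant to be chosen. Take $R$ large, and take the largest allowed $\tau\le2R-L-1$. Define

$$Z(k)=(K^2-k^2)\cos(Lk)\,\chi(k)\,T(k).$$

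By Eq. (10), $|Z(k)|\le C(1+|k|)^{-4}e^{2R|\operatorname{Im}k|}$ with $C$ independent of $L$, and $Z$ decays rapidly on the real axis. The Paley–Wiener theorem gives $Z=\int_0^{2R}\zeta(t)\cos kt\,dt$, with $\zeta$ smooth, even, and zero for $|t|\ge 2R$. Set

$$N_1(k)=\frac1R\int_0^{2R}t\,\zeta(t)e^{ikt}dt.$$

This function has three properties.

First, it is bounded independently of $L$ and $R$. On the real axis,

$$\operatorname{Im}N_1=-\frac{Z'(x)}{R},\qquad \operatorname{Re}N_1=\frac1{\pi R}\int_0^\infty\frac{2Z(x)-Z(x+s)-Z(x-s)}{s^2}\,ds.$$

Cauchy's estimate on discs of radius $1/R$ gives $|Z^{(j)}(x)|\le CR^j(1+|x|)^{-4}$ for $j\le2$. Splitting the integral at $s=1/R$ yields $|N_1(x)|\le C(1+|x|)^{-2}$. Hence $|N_1|\le C$ throughout the upper half plane.

Second, it is large at $k=-i$. Each factor of $Z(iy)$ is positive and increasing for $y>0$. Since $T$ has at least $cR$ zeros in $(0,K)$, we have $\partial_y\ln T(iy)\ge cR$ at $y=1$. Therefore

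$$N_1(-i)-N_1(i)=\frac2R\,\partial_yZ(iy)\Big|_{y=1}\ge c\cosh L.$$

Set $\lambda=-N_0(-i)/N_1(-i)$. We now fix $L$, independently of $R$, so large that $|\lambda N_1|\le c_1$ in the upper half plane.

Third, its imaginary part is exponentially small on $W$. For $x\in W$ put $s=K-|x|+R^{-2}$, and consider the disc of radius $\sqrt s/2R$ about $x$. Since $|w'(z)|\le C|K^2-z^2|^{-1/2}$ near $W$, we have $G\le-\Phi+C/R$ on this disc. Also $|K^2-z^2|\le Cs$ there, so $|Z|\le Cs\,e^{-\tau\Phi}$. Cauchy's estimate and $\tau\ge2R-C$ give

$$|Z'(x)|/R\le Ce^{-2\Phi R}. \tag{12}$$

*The pseudopotential*: Take $N=N_0+\lambda N_1$. It has the form (3) and vanishes at $-i$. For large $R$ we have $|N-N_\infty|\le2c_1$ in the closed upper half plane, so Eqs. (4) and (7) hold. On $W$ we have $\operatorname{Re}N\ge2c_1$, while Eqs. (11) and (12) give $|\operatorname{Im}N|\le Ce^{-2\Phi R}$. Equation (5) completes the proof of (A).

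## Limit on the accuracy

We now prove (B). The argument turns causality into an inequality for an entire function, which we then compare with $G$. Let $\varepsilon$ be any number greater than $\varepsilon_{\rm rms}$.

*Causality*: Let $\varphi_j$ and $\lambda_j$ be the normalized eigenfunctions and eigenvalues of the interior problem with $\varphi'(R)=0$. Wigner's expansion reads

$$\mathcal R(k)=\frac{\varphi(R)}{\varphi'(R)}=\sum_j\frac{\varphi_j(R)^2}{\lambda_j-k^2}.$$

Every $\lambda_j$ is non-negative. Otherwise, continuing $\varphi_j$ by a slowly decaying exponential would give a state of negative energy. Thus $\operatorname{Im}(k\mathcal R)\ge0$ in the upper half plane. There $e^{2ikR}S=(1+ik\mathcal R)/(1-ik\mathcal R)$ is analytic and bounded by 1, which is van Kampen's condition [8].

The function

$$\Theta=e^{2ikR}S\,\frac{1+ik}{1-ik}$$

has the same properties and vanishes at $k=i$. On the real axis it equals $e^{2ikR+2i(\delta-\delta_c)}$.

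Let $u=\pi^{-1/2}/(1-ik)$. This is a unit vector in $H^2$, with $\langle u,f\rangle=2\sqrt\pi f(i)$ for $f\in H^2$. The subspace $\Theta H^2$ of $H^2$ is orthogonal to $u$, so every $f\in L^2$ satisfies

$$\|\Pi_+\bar\Theta f\|^2\le\|\Pi_+f\|^2-|\langle u,f\rangle|^2.$$

If $\Pi_R$ projects onto functions with spectrum in $[0,2R]$, we also have

$$\|\Pi_+e^{-2ikR}f\|^2=\|\Pi_+f\|^2-\|\Pi_Rf\|^2.$$

Now let $f$ be continuous on $W$ and zero elsewhere. The vectors $\bar\Theta f$ and $e^{-2ikR}f$ have norm at most $\sqrt{2K}\|f\|_\infty$, and they differ by at most $2\sqrt{2K}\,\varepsilon\|f\|_\infty$. Subtracting the two relations gives

$$|\langle u,f\rangle|^2\le\|\Pi_Rf\|^2+8K\varepsilon\|f\|_\infty^2. \tag{13}$$

*Duality*: Equation (13) says that the functional $(\Pi_Rf,\sqrt{8K\varepsilon}f)\mapsto\langle u,f\rangle$ has norm at most 1. By the Hahn–Banach theorem there are a function $g$ with spectrum in $[0,2R]$ and a measure $v$ on $W$ such that

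$$u-g=\sqrt{8K\varepsilon}\,v\ \text{ on }W,\qquad\|g\|^2+\|v\|^2\le1,$$

where $\|v\|$ is the total variation. Put $d=u-g$ and $Q=2\operatorname{Re}\langle u,d\rangle$. Since $\|g\|^2=1-Q+\|d\|^2$,

$$\|d\|^2\le Q,\qquad\Big(\int_W|d|\,dx\Big)^2\le8K\varepsilon Q. \tag{14}$$

The function $d$ has a pole at $-i$, so it is nonzero and $Q>0$.

The function $h=(1-ik)e^{-ikR}d$ is entire, with $|h|\le{\rm const}\,(1+|k|)e^{R|\operatorname{Im}k|}$. Its values at $\pm i$ are $h(-i)=\pi^{-1/2}e^{-R}$ and $h(i)=2e^Rd(i)$. Hence

$$Q\le2\pi|h(i)h(-i)|. \tag{15}$$

*Harmonic measure*: Let $\nu$ be the harmonic measure of $\mathbb C\setminus E$ seen from $i$, regarded as a measure on $E$. By symmetry it is the same from $-i$. Put $\theta=\nu(W)\in(0,1)$.

The function $\ln|h|-RG$ is subharmonic off $E$ and grows at most logarithmically. A circle of large radius $s$ has harmonic measure $O(1/s)$, so infinity does not contribute. Using Eq. (2),

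$$\ln|h(\pm i)|\le\theta\Phi R+\int_E\ln|h|\,d\nu.$$

The density of $\nu$ has inverse square root singularities at $\pm K$ and $\pm q$, and decays as $x^{-2}$. Its entropy and $\int\ln(1+x^2)\,d\nu$ are therefore finite, and they depend only on $K$. On the real axis $|h|=\sqrt{1+x^2}\,|d|$. Jensen's inequality, applied to $|d|$ on $W$ and to $|d|^2$ on the two rays, gives

$$2\ln|h(\pm i)|\le2\theta\Phi R+2\theta\ln\int_W|d|\,dx+(1-\theta)\ln\|d\|^2+C.$$

We average over the two signs and insert Eqs. (14) and (15):

$$\ln Q\le\ln Q+\theta\ln\big(8K\varepsilon\,e^{2\Phi R}\big)+C.$$

Thus $\varepsilon\ge c\,e^{-2\Phi R}$, which proves (B).

## Repulsive fermions

Reference [1] uses the window $K=2k_{\rm F}$. At $k_{\rm F}a=1/2$, Eq. (1) then gives $q\approx1.95$ and $2\Phi\approx3.57$. The optimal error falls as $e^{-3.57R/a}$, compared with $e^{-2R/a}$ for the truncated exact potential. We have not evaluated the constants in (A), so for practical cutoffs we give a separate family with explicit error bounds.

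*Closed form*: As in antenna design [15], we move the first zeros of a trigonometric function. Let $k_j=(j-\frac12)\pi/R$, suppose that $k_{n+1}>K$, and define

$$Y(k)=\mathcal T_{2n}(k/K)\prod_{j>n}\Big(1-\frac{k^2}{k_j^2}\Big)=\frac{\mathcal T_{2n}(k/K)\cos kR}{\prod_{j\le n}(1-k^2/k_j^2)},$$

where $\mathcal T_{2n}$ is the Chebyshev polynomial. This function is bounded on the real axis, and $|Y|\le1$ on $W$.

In Eq. (8) use the filter $P=Y^2\chi(k/M)+1-\chi(k/M)$, and fix $\gamma$ by $N(i)=2P(i)$. The filter is positive for real $k\ne0$. If $\gamma=N(0)>0$, Eq. (4) therefore holds, and Eq. (6) gives a smooth potential with cutoff $R+1/(2M)$ and no bound state.

As $M\to\infty$, $P\to Y^2$ boundedly on the real axis and locally uniformly in the plane. Hence $N$ converges uniformly on $W$ to

$$N(k)=A_0+kY^2(\tan kR-i)+\frac2R\sum_{j\le n}\frac{k_j^2Y_j^2}{k^2-k_j^2}, \tag{16}$$

$$A_0=Y(i)^2(1+\tanh R)+\frac2R\sum_{j\le n}\frac{k_j^2Y_j^2}{1+k_j^2},$$

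where $Y_j=Y(k_j)$. To check Eq. (16), note that its poles cancel, its imaginary part on the real axis is $-kY^2$, and it grows at most linearly in the upper half plane. Together with $N(-k)=\overline{N(k)}$ on the real axis, these facts fix it up to a constant. The condition $N(i)=2Y(i)^2$ then gives $A_0$.

We expand $\tan kR$ in partial fractions and drop the terms with $j>n$, which are non-negative on $W$:

$$|\delta-\delta_c|\le\frac{kY^2}{\operatorname{Re}N},\qquad\operatorname{Re}N\ge A_0+\frac2R\sum_{j\le n}\frac{k^2Y^2-k_j^2Y_j^2}{k_j^2-k^2}. \tag{17}$$

The first inequality holds whenever $\operatorname{Re}N>0$. A summand with $k_j>K$ is at least $-k_j^2Y_j^2/(k_j^2-K^2)$.

*Window $k\le k_{\rm F}$*: This is the window of Ref. [2]. At $k_{\rm F}a=1/2$ take $K=\frac12$, $n=2$, and $R=5\pi/6\approx2.62$, so that $k_j=0.6,\,1.8$. Then

$$Y(i)\approx224.4,\qquad Y_1^2<37,\qquad Y_2=\frac{3\pi}{32}\mathcal T_4(3.6)\approx365.5.$$

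These values give $A_0>178{,}000$, and the second term in the bound on $\operatorname{Re}N$ exceeds $-111{,}000$. Since $kY^2\le\frac12$,

$$\varepsilon_{\max}<\frac{0.5}{67{,}000}<8\times10^{-6}.$$

*Window $k\le2k_{\rm F}$*: Take $K=1$, $n=3$, and $R=5\pi/4\approx3.93$, so that $k_j=0.4,\,1.2,\,2$. Then

$$|Y(i)|\approx163.7,\qquad Y_2^2<439,\qquad Y_3=1351\cdot\frac{15\pi}{512}\approx124.3.$$

The $j=1$ summand is a difference quotient in $k^2$. Its modulus is at most $\max_W|Y^2+kYY'|<39$, because $|\mathcal T_6'|\le36$ and $\sum_{j>3}k_j^{-2}\approx0.516$. We find $A_0>59{,}800$, and the second term exceeds $-11{,}300$. On the window $kY^2\le ke^{-k^2}<0.43$, so

$$\varepsilon_{\max}<\frac{0.43}{48{,}500}<9\times10^{-6}.$$

Both bounds are strict, so they hold for the smooth potentials at sufficiently large finite $M$. They are more than 100 times smaller than the $10^{-3}$ reported on the same windows in Refs. [2] and [1].

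The cutoffs are comparable with those of Refs. [1,2], which use the first antinode of the contact wavefunction. At $k=k_{\rm F}$ that antinode lies at $2.84a$ for $\psi$ and at $4.07a$ for $r\psi$.

## Discussion

On the repulsive branch, a phase shift error $\varepsilon$ requires a cutoff

$$R=\frac{\ln(1/\varepsilon)}{2\Phi}+O(1).$$

This cutoff is also sufficient, with a smooth local potential whose height does not grow as $\varepsilon\to0$. Neither additional fitting parameters nor non-local projectors can improve the rate.

The advantage over the truncated exact potential is greatest in a dilute gas. Expanding Eq. (1) gives $\Phi a\simeq1.51\ln(1/Ka)$ as $Ka\to0$, whereas $\Phi a\to1$ as $Ka\to\infty$.

These results concern two-body s-wave scattering. Higher partial waves can be removed by the s-wave projector proposed in Ref. [1]. Unlike the polynomial used there, our potentials need not have zero slope at the origin, and the uniform height bound is proved for the family in (A), not for the closed-form examples. A many-body calculation must also control the error from three particles entering the cutoff radius. We make no claim about the ferromagnetic transition or p-wave pairing.
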